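\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Rem}[Theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u^{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
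\allowdisplaybreaks

\begin{document}

\title{Smooth paths of incompressible Euler solutions\\ and the topology of the solution set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any two weak solutions of the incompressible Euler equation in $C^0_tL^2_x$, on an arbitrary domain, are joined by a $C^\infty$ path of weak solutions whose length is at most $\frac\pi2+\eps$ times their distance. The constant $\frac\pi2$ is optimal, and $C^\infty$ cannot be replaced by analytic. This improves the $C^{1/2}$ paths of Anjolras. We also show that the set of solutions is homeomorphic to the Hilbert space $\ell^2$. If the initial datum is fixed and an energy inequality is imposed, the set is still homeomorphic to $\ell^2$ as soon as it has two elements. The proofs rest on a convex integration scheme with parameters.
\end{abstract}

\tableofcontents

\section{Introduction}

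We consider the incompressible Euler equation
\begin{equation}\label{euler}
\partial_t u+\dv(u\otimes u)+\nabla p=0,\qquad \dv u=0
\end{equation}
on $I\times\Omega$. Here $I$ is an interval of positive length, and $\Omega$ is any non-empty open subset of $\R^n$ or of $\mathbb{T}^n$, with $n\ge2$. Let $\cV$ be the space of divergence-free fields in $C_c^\infty(\Omega,\R^n)$, and let $H$ be its closure in $L^2$. Belonging to $H$ is the weak form of the impermeability condition. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\Omega)$, and we give $X=C(I,H)$ the topology of locally uniform convergence in time. The set $\cS$ of weak solutions consists of the $u\in X$ such that
\begin{equation}\label{weak}
\forall\,\phi\in\cV,\qquad \frac{d}{dt}\langle u,\phi\rangle=\int_\Omega u\otimes u:\nabla\phi\,dx .
\end{equation}
The energy of $u$ is the function $t\mapsto\|u(t)\|^2$.

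For $I=\R$ and $\Omega=\R^n$, Anjolras \cite{A} proved that any two elements of $\cS$ are joined by a path of H\"older regularity $\frac12$. Our first result is the following.

\begin{Theo}\label{T1}
Let $u_0,u_1\in\cS$ and $\eps>0$. There is a $C^\infty$ map $\gamma:[0,1]\to X$ with values in $\cS$ such that $\gamma(0)=u_0$, $\gamma(1)=u_1$ and, for all $s\in[0,1]$ and $t\in I$,
\[
\|\partial_s\gamma(s)(t)\|\le\Big(\frac\pi2+\eps\Big)\|u_1(t)-u_0(t)\| .
\]
Moreover $\|\partial_s^k\gamma(s)(t)\|\le C_k\|u_1(t)-u_0(t)\|$ for every $k\ge1$, with $C_k$ independent of $s$ and $t$.
\end{Theo}

Both the constant and the regularity are sharp.

\begin{Theo}\label{T2}
Let $K\subset I$ be a compact interval of positive length.
\begin{enumerate}
\item For every $c<\frac\pi2$ there are $u_0,u_1\in\cS$ such that every continuous path in $\cS$ from $u_0$ to $u_1$ has length in $C(K,H)$ greater than $c\,\|u_1-u_0\|_{C(K,H)}$.
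\item There is $u_1\in\cS$ such that no path in $\cS$ from $0$ to $u_1$ is real-analytic as a map $[0,1]\to C(K,H)$.
\end{enumerate}
\end{Theo}

The same construction determines the topology of $\cS$ completely.

\begin{Theo}\label{T3}
Each of the following sets is homeomorphic to $\ell^2$, and any two of its points are joined inside it by a $C^\infty$ path:
\begin{enumerate}
\item the set $\cS$;
\item the set of $u\in\cS$ with energy in $\cE$, where $\cE$ is any closed convex subset of $C(I)$ containing a positive function;
\item the set of $u\in\cS$ with $u(0)=\uin$, where $\min I=0$ and $\uin\in H$ is arbitrary.
\end{enumerate}
\end{Theo}

Point 2 covers constant, non-increasing and prescribed energy. We can also impose the initial datum and the energy condition together. Assume $\min I=0$. For $\uin\in H$, let
\[
\cS_{\rm c}(\uin)\subset\cS_{\rm d}(\uin)\subset\cS_{\rm a}(\uin)
\]
be the sets of $u\in\cS$ with $u(0)=\uin$ whose energy is respectively constant, non-increasing, and at most $\|\uin\|^2$.

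\begin{Theo}\label{T4}
For every $\uin\in H$, exactly one of the following holds.
\begin{enumerate}
\item[(i)] The three sets consist of one and the same solution.
\item[(ii)] The three sets are homeomorphic to $\ell^2$. In each of them, for every $\eps>0$, any two points $u_0,u_1$ are joined by a $C^\infty$ path with $\sup_{s,t}\|\partial_s\gamma(s)(t)\|\le(\frac\pi2+\eps)\sup_t\|u_1(t)-u_0(t)\|$.
\item[(iii)] The three sets are empty. There are $T\in I$, $T>0$, and a solution in $C([0,T),H)$ with datum $\uin$ and constant energy, whose weak limit at time $T$ has norm less than $\|\uin\|$.
\end{enumerate}
\end{Theo}

In all three cases a solution of constant energy exists for a short time. This has the following consequence.

\begin{Cor}\label{C5}
For every $\Omega$ and every $\uin\in H$, there is a weakly continuous $u:[0,\infty)\to H$ satisfying \eqref{weak}, with $u(0)=\uin$, whose energy is non-increasing on $[0,\infty)$.
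\end{Cor}

\begin{Rem}~
\begin{enumerate}
\item The path of theorem \ref{T1} does not move at the times where $u_0$ and $u_1$ agree. It therefore preserves a common initial datum, and also compact support in time. It is argued in \cite[Section 7]{A} that time-localized paths issued from $0$ cannot be $C^1$, because $\gamma'(0)$ must be independent of $t$. That argument only forces $\gamma'(0)=0$, and our paths are flat at both ends.
\item Cases (i) and (ii) of theorem \ref{T4} both occur. For (i), take $\uin=0$. For (ii), take the datum of a solution with strictly decreasing energy, which exists by theorem \ref{T3}. We do not know whether (iii) occurs.
\item Our building blocks are concentrated, and we estimate the solutions only in $L^2_x$. Unlike \cite{A}, we obtain no pointwise bound along the path.
\end{enumerate}
\end{Rem}

The path of theorem \ref{T1} is close to a half-circle with diameter $[u_0,u_1]$. Set $d=u_1-u_0$. The field $u_0+\sin^2\theta\,d$ solves \eqref{euler} up to the Reynolds stress $(\sin\theta\cos\theta)^2\,d\otimes d$. We cancel this stress by adding $\sin\theta\cos\theta\,w$, where $w$ oscillates, does not depend on $\theta$, and satisfies $w\otimes w\approx d\otimes d$ on average. Each remaining error is a known function of the parameter times a tensor that we can make as small as we wish. Writing that function as a difference of squares allows us to repeat the operation.

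\paragraph{Comparison with earlier works}
The starting point of this paper is \cite{A}, where the path is obtained by inserting dyadic midpoints, each given by a convex integration in the manner of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. That paper ends with four questions: the optimality of the exponent $\frac12$, prescribed initial data, domains with boundary, and energy inequalities (alone or together with prescribed data). Theorems \ref{T1}--\ref{T4} answer them, the last one for the global energy inequalities. We know of no other work on these questions. Theorem \ref{T4} is an analogue of the theorems of Kneser and Aronszajn on solution sets of differential equations without uniqueness, see \cite{Ar,Go}.

Several of our tools are classical. Subsolutions of \eqref{euler} come from \cite{DS1,DS2}. Removing one rank-one tensor at a time goes back to Nash \cite{N}, and convex integration with parameters to Gromov \cite{Gr}. Our blocks are a simple version of the Mikado flows of \cite{DaS}, concentrated as in \cite{BV,MS,L}.

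For the Cauchy problem on the torus, Wiedemann \cite{W} obtained weak solutions for all data, and Sz\'ekelyhidi and Wiedemann \cite{SW} obtained admissible ones for a dense set of data. Recently Demmel and Wiedemann \cite{DW} constructed, for every datum on the torus, a weakly continuous solution whose energy never exceeds the initial one. Section \ref{S7} uses a device that appears in their proof: restart a subsolution at a time when it has lost energy, and take a convex combination. They also state that non-uniqueness is equivalent to the existence of such a subsolution. They leave open domains with boundary and the monotonicity of the energy. Corollary \ref{C5} gives both, for the formulation \eqref{weak} with compactly supported test fields. Finally, weak-strong uniqueness \cite{BDS} and the generic uniqueness theorem of Galeati \cite{Ga} provide data of type (i), and the data of Cheskidov, Zeng and Zhang \cite{CZZ} are of type (ii).

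\paragraph{Outline of the article}
Section \ref{S2} fixes the notation and states the abstract theorem \ref{main}, from which the other results are derived. Section \ref{S3} contains the building blocks, and section \ref{S4} the proof of theorem \ref{main}. Theorems \ref{T1} and \ref{T2} are proved in section \ref{S5}. Section \ref{S6} identifies the homeomorphism type, and section \ref{S7} treats the Cauchy problem. Some open questions are listed in section \ref{S8}.

\section{Convex integration with parameters}\label{S2}

\subsection{Notations and statement of the main result}

Norms are taken in $x$ only, so that they are functions of $t$. Inequalities between such functions are meant for every $t\in I$. We write $\|\cdot\|_1$ for the $L^1(\Omega)$ norm and $|E|$ for the operator norm of a matrix. For symmetric $E$ we have $E+|E|\Id\ge0$ and $|\tr E|\le n|E|$.

Let $Y$ be the space of continuous maps from $I$ to symmetric matrix fields in $L^1(\Omega)$, and set $\tau(R)=\int_\Omega\tr R\,dx$. If $R\ge0$, then $\|R\|_1\le\tau(R)$. We fix $\psi\in C^\infty_c(\Omega)$ with $\psi\ge0$ and $n\int\psi=1$, and we put $\Pi=\psi\,\Id$. Thus $\tau(\Pi)=1$.

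\begin{Def}
A \emph{Reynolds pair} is a couple $z=(v,R)\in X\times Y$ whose \emph{flux} $M=v\otimes v+R$ satisfies
\begin{equation}\label{lin}
\forall\,\phi\in\cV,\qquad\frac d{dt}\langle v,\phi\rangle=\int_\Omega M:\nabla\phi\,dx .
\end{equation}
Its \emph{energy} is $e(z)=\tau(M)=\|v\|^2+\tau(R)$. It is a \emph{subsolution} if $R\ge0$. We identify $u\in\cS$ with $(u,0)$.

For $R,R'\in Y$ we write $R\equiv R'$ if $\tau(R)=\tau(R')$ and $\int(R-R'):\nabla\phi=0$ for all $\phi\in\cV$.
\end{Def}

Replacing $R$ by an equivalent tensor gives a Reynolds pair with the same energy. Multiples of the identity are pressures, so
\begin{equation}\label{press}
|E|\,\Id\equiv n\|E\|_1\,\Pi\qquad(E\in Y).
\end{equation}

We use two kinds of parameter spaces $P$.
\begin{itemize}
\item $P$ is locally compact, separable and metrizable, and ``regular'' means continuous.
\item $P=(0,1)$, and ``regular'' means $C^\infty$.
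\end{itemize}
In both cases $\cA$ is the algebra of regular functions with compact support in $P$. A family of functions is locally finite if each compact set meets only finitely many of their supports.

In sections \ref{S2}--\ref{S4}, $\delta:I\to[0,\infty)$ is a given continuous function and $J=\{\delta>0\}$.

\begin{Theo}\label{main}
Let $(v(s),R(s))_{s\in P}$ be subsolutions of the form
\[
v(s)=\sum_i f_i(s)\,v_i,\qquad R(s)=\sum_{m\in\cM_0}g_m(s)^2R_m .
\]
Here $(f_i)$ and $(g_m)$ are countable, locally finite families of regular functions, with $g_m\in\cA$. The $v_i$ belong to $X$. The $R_m\in Y$ are non-negative and vanish for $t\notin J$. Assume that for every $s\in P$ there is $m$ with $g_m(s)\ne0$ and $R_m\ge\delta\Pi$.

Then $(g_m)_{m\in\cM_0}$ extends to a family $(g_m)_{m\in\cM}$ in $\cA$, indexed by $\cM=\{1,2,\dots\}\supset\cM_0$, with the following property. Set $R_m=0$ for $m\notin\cM_0$. For all finite sets $F_m\subset X$ and all $\eps_m>0$ with $\sum_m\eps_m\sup|g_m|<\infty$, there are $w_m\in X$ such that:
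\begin{enumerate}
\item $\big|\|w_m\|^2-\tau(R_m)\big|\le\eps_m^2\delta$;
\item $\|w_m\|_1\le\eps_m\delta$, and $|\langle y,w_m\rangle|\le\eps_m\delta$ for $y\in F_m$;
\item for every $s\in P$, the series
\[
u(s)=v(s)+\sum_{m\in\cM}g_m(s)\,w_m
\]
converges in $X$ to an element of $\cS$ that has the same energy as $(v(s),R(s))$.
\end{enumerate}
\end{Theo}

The order of the quantifiers is the essential point. The $\eps_m$ are chosen after all the $g_m$ are known, so they can compensate for any growth of the derivatives of the $g_m$. Note that $w_m=0$ for $t\notin J$, by point 1.

\subsection{Elementary properties of subsolutions}

Convex combinations of subsolutions are always taken in the variables $(v,M)$, in which \eqref{lin} and the energy are linear. If $z_i=(v_i,R_i)$, then $z=\sum\beta_iz_i$ is given by
\begin{equation}\label{conv}
v=\sum_i\beta_iv_i,\qquad R=\sum_i\beta_iR_i+\sum_{i<j}\beta_i\beta_j\,(v_i-v_j)\otimes(v_i-v_j).
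\end{equation}
Hence $z$ is a subsolution, and for every $y\in X$
\begin{equation}\label{var}
\|v-y\|^2+\tau(R)=\sum_i\beta_i\big(\|v_i-y\|^2+\tau(R_i)\big).
\end{equation}
Countable convex combinations are allowed when the energies are uniformly bounded.

\begin{Lem}\label{corr}
Let $\tilde v,r\in X$ and $M\in Y$, with $M\ge\tilde v\otimes\tilde v$. Assume that $v=\tilde v-r$ and $M$ satisfy \eqref{lin}. Set $E=\tilde v\otimes\tilde v-v\otimes v$. Then $(v,\,M-\tilde v\otimes\tilde v+E+|E|\Id)$ is a subsolution. Its energy is $\tau(M)+n\|E\|_1$, and $\|E\|_1\le\|r\|\,(2\|\tilde v\|+\|r\|)$.
\end{Lem}

\begin{proof}
The stress is non-negative, and the flux is $M+|E|\Id$. The last bound is the Cauchy--Schwarz inequality.
\end{proof}

\begin{Lem}\label{unif}
Let $F\subset L^2(\Omega)$ be compact and $C>0$. Among fields with $\|w\|\le C$, the quantity $\sup_{y\in F}\int|y||w|$ tends to $0$ as $\|w\|_1\to0$.
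\end{Lem}

\begin{proof}
We have $\int|y||w|\le L\|w\|_1+C\|y\mathbf 1_{|y|>L}\|$. The last term tends to $0$ as $L\to\infty$, uniformly on $F$.
\end{proof}

The sets in theorems \ref{T3} and \ref{T4} (ii) will all be of the following form.

\begin{Def}\label{class}
A subsolution $\bar z=(\bar v,\bar R)$ is \emph{$\delta$-strict} if $\bar R\ge\delta\Pi$ and $\bar R=0$ for $t\notin J$. Given such a $\bar z$ and a closed convex set $\cE\subset C(I)$ containing $e(\bar z)$, we set
\[
\cZ(\bar z,\cE)=\big\{u\in\cS:\ u(t)=\bar v(t)\text{ for }t\notin J,\ \ \|u\|^2\in\cE\big\}.
\]
For $y\in X$ we put $W_y=\|y-\bar v\|+\tau(\bar R)^{1/2}$. Note that $\delta\le\tau(\bar R)\le W_y^2$.
\end{Def}

The set $\cZ(\bar z,\cE)$ is closed in $X$. It is not empty, by theorem \ref{main} applied to $\bar z$ with $P$ a point.

\section{Localized concentrated solutions}\label{S3}

\subsection{Potential}

An \emph{elementary tensor} is a field $a^2\,b\otimes b$, where $b$ is a constant unit vector and $a\in C_c^\infty(\Omega)$ is supported in a Euclidean ball. Finite sums of elementary tensors are dense in the cone of non-negative $L^1$ tensors. To see this, approximate by simple functions, diagonalize their values, and approximate indicator functions in $L^2$.

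\begin{Lem}\label{stat}
Let $a^2b\otimes b$ be elementary, $F\subset L^2(\Omega)$ compact and $\eps>0$. There are $w\in\cV$ and symmetric tensors $A,N\in C_c^\infty(\Omega)$ with $w=\dv A$, $\dv N=0$ and $\tau(A)=\tau(N)=0$, such that
\[
\|A\|_1,\quad\|w\|_1,\quad\|w\otimes w-a^2b\otimes b-N\|_1,\quad\sup_{y\in F}\int|y||w|
\]
are all at most $\eps$.
\end{Lem}

\begin{proof}
Choose a unit vector $\xi\perp b$, and consider the vector of operators $L=b\,(\xi\cdot\nabla)-\xi\,(b\cdot\nabla)$. It satisfies $\sum_i\partial_iL_i=0$. Given $\sigma>0$, choose a smooth $1$-periodic function $h$ with
\[
\int_0^1h=0,\qquad\int_0^1h^2=1,\qquad\int_0^1|h|\le\sigma .
\]
Let $h_2,h_3$ be periodic functions with $h_2''=h^2-1$ and $h_3'''=h$. For $\lambda\ge1$, set
\[
q=L\big(\lambda^{-3}a\,h_3(\lambda\xi\cdot x)\big),\quad w=\Delta q,\quad A=\nabla q+\nabla q^T,\quad N_{ij}=L_iL_j\big(\lambda^{-2}a^2h_2(\lambda\xi\cdot x)\big).
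\]
Then $\dv q=0$, so that $w\in\cV$, $w=\dv A$ and $\tr A=0$. Also $\dv N=0$, and $\int N=0$ because $N$ is a derivative. All these fields are supported in $\supp a$. As $\lambda\to\infty$ we have, uniformly in $x$,
\[
w=a\,h(\lambda\xi\cdot x)\,b+O(\lambda^{-1}),\quad A=O(\lambda^{-1}),\quad N=a^2(h^2-1)(\lambda\xi\cdot x)\,b\otimes b+O(\lambda^{-1}).
\]
Hence $w\otimes w-a^2b\otimes b-N=O(\lambda^{-1})$, $\|w\|\to\|a\|$ and $\limsup\|w\|_1\le\sigma\|a\|_1$. By lemma \ref{unif}, it is enough to take $\sigma$ small and then $\lambda$ large.
\end{proof}

\subsection{Localisation in time}

\begin{Prop}\label{block}
Let $S\in Y$ be non-negative and vanish for $t\notin J$. Let $F\subset X$ be finite and $\eps>0$. There are $w\in X$ and $A,B\in Y$ such that:
\begin{enumerate}
\item $w$ satisfies \eqref{lin} with flux $A$, and $\tau(A)=0$;
\item $w\otimes w\equiv S+B$;
\item $\|A\|_1$, $\|B\|_1$, $\|w\|_1$ and $\int|y||w|$, for $y\in F$, are all at most $\eps\delta$.
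\end{enumerate}
\end{Prop}

\begin{proof}
Near each point of $J$, the tensor $S(t)$ is within $\eps\delta(t)/2$ in $L^1$ of a fixed finite sum of elementary tensors. We use a partition of unity on $J$ made of squares, and we repeat each of its functions finitely many times. This gives a locally finite family $\theta_l\in C_c^\infty(J,[0,1])$, $l\ge1$, and elementary tensors $S_l$ such that
\[
\Big\|S-\sum_l\theta_l^2S_l\Big\|_1\le\frac{\eps\delta}2 .
\]
Choose $\eta_l>0$ with $(2l+1+\sup|\dot\theta_l|)\,\eta_l\le2^{-l-1}\eps\min_{\supp\theta_l}\delta$. For $l=1,2,\dots$ in turn, lemma \ref{stat} gives $(w_l,A_l,N_l)$ for the tensor $S_l$, the tolerance $\eta_l$ and the compact set
\[
\{y(t):y\in F,\ t\in\supp\theta_l\}\cup\{w_1,\dots,w_{l-1}\}.
\]
Define
\[
w=\sum_l\theta_lw_l,\qquad A=-\sum_l\dot\theta_lA_l,\qquad B=w\otimes w-S-\sum_l\theta_l^2N_l .
\]
These fields vanish for $t\notin J$. Point 2 is clear. Point 3 follows from the choice of $\eta_l$ and from the identity
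\[
B=\Big(\sum_l\theta_l^2S_l-S\Big)+\sum_l\theta_l^2(w_l\otimes w_l-S_l-N_l)+\sum_{k<l}\theta_k\theta_l(w_k\otimes w_l+w_l\otimes w_k).
\]
The three fields are continuous on $J$. They are also continuous at the other points of $I$, by point 3 and because $\|w\|^2=\tau(S)+\tau(B)$. Finally, each couple $(\theta_lw_l,-\dot\theta_lA_l)$ satisfies \eqref{lin} on $I$, and the series defining $w$ and $A$ converge in $L^1$, locally uniformly on $I$. This gives point 1.
\end{proof}

\section{Convex integration}\label{S4}

This section is the proof of theorem \ref{main}.

\subsection{The amplitudes}

Let $\cM_*$ be the set of $j\in\cM_0$ such that $R_j\ge\delta\Pi$. By hypothesis, $\sigma=\sum_{j\in\cM_*}g_j^2$ is a positive regular function on $P$. For $h\in\cA$ and $j\in\cM_*$, set
\[
C_h=1+\sup\frac{|h|}\sigma,\qquad g_{h,j}^\pm=g_j\sqrt{1\pm\frac h{C_h\sigma}}\ \in\cA .
\]
Then
\begin{equation}\label{squares}
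(g^+_{h,j})^2+(g^-_{h,j})^2=2g_j^2,\qquad h=\frac{C_h}2\sum_{j\in\cM_*}\Big((g^+_{h,j})^2-(g^-_{h,j})^2\Big).
\end{equation}
The last sum has finitely many non-zero terms, since $h$ has compact support.

Let $\mathcal G$ be the smallest subset of $\cA$ that contains the $g_m$, $m\in\cM_0$, and is stable under products, under multiplication by the $f_i$, and under the maps $h\mapsto g^\pm_{h,j}$. It is countable. We set
\[
\cM_1=\mathcal G\times\cM_*\times\{+,-\}\times\mathbb N,\qquad g_{(h,j,\pm,q)}=g^\pm_{h,j},
\]
and we number $\cM=\cM_0\sqcup\cM_1$ by the positive integers, in any order. This is the family announced in the theorem. Each $g^\pm_{h,j}$ occurs in it infinitely often, so \eqref{squares} gives:
\begin{equation}\label{span}
\text{for all $h\in\mathcal G$ and all $m$,}\qquad h\in\operatorname{span}\{g_k^2:\ k\in\cM_1,\ k>m\}.
\end{equation}

Now let $\eps_m$ and $F_m$ be given. For $m=(h,j,\pm,q)\in\cM_1$, choose $c_m\in(0,\eps_m^2/2]$, independent of the sign $\pm$. We take these numbers so small that, for each $j\in\cM_*$,
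\[
c_j:=\sum_{h,\pm,q}c_{(h,j,\pm,q)}\le\min(1,\eps_j^2/2).
\]
Put $c_m=0$ for $m\in\cM_0\setminus\cM_*$, and define
\[
R^0_m=R_m-c_m\delta\Pi\quad(m\in\cM_0),\qquad R_m^0=c_m\delta\Pi\quad(m\in\cM_1).
\]
All these tensors are non-negative. By \eqref{squares}, $\sum_{m\in\cM_1}c_mg_m^2=\sum_{j\in\cM_*}c_jg_j^2$, and the right-hand side is a finite sum at each point. Therefore
\begin{equation}\label{start}
R(s)=\sum_{m\in\cM}g_m(s)^2R^0_m ,
\end{equation}
and for each $s$ this series converges absolutely in $L^1$, locally uniformly in $t$.

\subsection{Improvement step}

\begin{Prop}\label{step}
There are $w_m\in X$, $m\ge1$, satisfying points 1 and 2 of theorem \ref{main}, and tensors $E^m_k\in Y$, $k>m\ge0$, with the following properties. We have $E^m_k=0$ for $k\in\cM_0$, and
\[
\|E_k^m\|_1\le(1-2^{-m})\frac{c_k\delta}{2n}.
\]
Moreover, for all $m\ge0$ and $s\in P$,
\[
v^m(s)=v(s)+\sum_{l\le m}g_l(s)w_l,\qquad R^m(s)=\sum_{k>m}g_k(s)^2\,(R_k^0+E_k^m)
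\]
form a Reynolds pair with the same energy as $(v(s),R(s))$.
\end{Prop}

\begin{proof}
For $m=0$ we take $E^0_k=0$ and use \eqref{start}. Suppose that step $m-1$ is done. Write $E=E_m^{m-1}$ and
\[
S=R^0_m+E+|E|\Id-n\|E\|_1\Pi .
\]
By \eqref{press}, $S\equiv R_m^0+E$. We claim that $S\ge0$. If $m\in\cM_0$, then $E=0$. If $m\in\cM_1$, then $R^0_m=c_m\delta\Pi\ge n\|E\|_1\Pi$, and the claim follows in both cases. Moreover $S$ vanishes for $t\notin J$, and
\begin{equation}\label{trS}
|\tau(S)-\tau(R_m)|\le\tfrac32c_m\delta\le\tfrac34\eps_m^2\delta .
\end{equation}
We apply proposition \ref{block} to $S$, with a small $\eps$ and the finite set
\[
F=F_m\cup\{w_l:l<m\}\cup\{v_i:\ g_mf_i\not\equiv0\}.
\]
Let $w_m,A,B$ be the result. Since $\|w_m\|^2=\tau(S)+\tau(B)$, points 1 and 2 of the theorem follow from \eqref{trS} when $\eps$ is small.

The field $v^m=v^{m-1}+g_mw_m$ satisfies \eqref{lin} with flux $v^{m-1}\otimes v^{m-1}+R^{m-1}+g_mA$, and the energy is unchanged because $\tau(A)=0$. Write $y\odot w=y\otimes w+w\otimes y$. The corresponding stress is
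\[
R^{m-1}+g_mA-g_m\,v^{m-1}\odot w_m-g_m^2\,w_m\otimes w_m\ \equiv\ \sum_{k>m}g_k^2(R^0_k+E_k^{m-1})+\mathrm{Err},
\]
where
\[
\mathrm{Err}=g_mA-g_m^2B-\sum_ig_mf_i\;v_i\odot w_m-\sum_{l<m}g_mg_l\;w_l\odot w_m .
\]
This is a finite sum. Each term is a function of $\mathcal G$, independent of $\eps$, times a tensor of $L^1$ norm at most $2\eps\delta$. By \eqref{span} we can write
\[
\mathrm{Err}=\sum_kg_k^2E'_k,\qquad\|E_k'\|_1\le C\eps\delta,
\]
where $k$ runs over a finite set of indices $k>m$ in $\cM_1$. Neither this set nor $C$ depends on $\eps$. We choose $\eps$ so small that $C\eps\le2^{-m}c_k/(2n)$ for these $k$. Then we set $E_k^m=E_k^{m-1}+E'_k$, with $E_k'=0$ for the other indices.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of theorem \ref{main}]
Only point 3 remains. Fix $s\in P$. Finitely many $m\in\cM_0$ have $g_m(s)\ne0$, and $\|w_m\|\le\eps_m\sqrt\delta$ for $m\in\cM_1$. Hence $v^m(s)$ converges in $X$ to some $u(s)$. Furthermore
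\[
\|R^m(s)\|_1\le\sum_{k>m}g_k(s)^2\big(\tau(R_k^0)+c_k\delta\big),
\]
and the right-hand side tends to $0$ locally uniformly in $t$. We can therefore pass to the limit in \eqref{lin} and in the energy.
\end{proof}

\section{Construction of smooth paths}\label{S5}

\subsection{The half-circle}

\begin{Prop}\label{path}
Let $\cZ=\cZ(\bar z,\cE)$ be as in definition \ref{class}. Let $u_0,u_1\in\cZ$, $d=u_1-u_0$ and $\eps\in(0,1)$. There is a $C^\infty$ path $\gamma$ in $\cZ$ from $u_0$ to $u_1$ such that
\[
\|\partial_s\gamma\|\le\Big(\frac\pi2+\eps\Big)\|d\|+\eps W_{u_0},\qquad\|\partial_s^k\gamma\|\le C_k\big(\|d\|+W_{u_0}\big)\quad(k\ge1).
\]
\end{Prop}

\begin{proof}
Set $\Gamma=\|d\|+W_{u_0}$, and let $\eta\in(0,\frac12)$ be small. A smooth function on $[0,1]$ is called flat if it vanishes to infinite order at $0$ and $1$. Choose a smooth $\theta:[0,1]\to[0,\frac\pi2]$ with $\theta(0)=0$, $\theta(1)=\frac\pi2$, $\theta'$ flat and $|\theta'|\le\frac\pi2+\frac\eps2$. Choose a flat function $\kappa$, positive on $(0,1)$, with $\|\kappa\|_{C^1}\le\eta$. We put
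\[
b_0=\sqrt{1-\kappa^2}\cos\theta,\qquad b_1=\sqrt{1-\kappa^2}\sin\theta,\qquad(v(s),R(s))=b_0^2\,u_0+b_1^2\,u_1+\kappa^2\,\bar z .
\]
The energy of this subsolution lies in $\cE$. With $d_i=u_i-\bar v$, formula \eqref{conv} gives
\[
R(s)=(b_0b_1)^2\,d\otimes d+(\kappa b_0)^2\,d_0\otimes d_0+(\kappa b_1)^2\,d_1\otimes d_1+\kappa^2\bar R .
\]
The four tensors are non-negative, vanish for $t\notin J$, and satisfy $\tau\le\Gamma^2$. The four functions $h_0=b_0b_1$, $h_1=\kappa b_0$, $h_2=\kappa b_1$, $h_3=\kappa$ are flat.

Given a large integer $l_0$, take a dyadic partition of unity $\sum_{l\ge0}\chi_l^2=1$ on $(0,1)$, with $\chi_l\in C_c^\infty((0,1),[0,1])$ and $\|\chi_l\|_{C^k}\le C_k2^{k(l_0+l)}$. For $l\ge1$, the function $\chi_l$ is supported where $\min(s,1-s)\in[2^{-l_0-l-1},2^{-l_0-l+1}]$. By flatness, $\|h_i\chi_l\|_{C^k}\le C_k'2^{-l_0-l}$ for $l\ge1$, with $C_k'$ independent of $l_0$. We can thus fix $l_0$ so that, for each $i$,
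\[
\|h_i(1-\chi_0)\|_{C^1}+\sum_{l\ge1}\|h_i\chi_l\|_{C^1}\le\eta .
\]

We apply theorem \ref{main} on $P=(0,1)$, the initial amplitudes being the functions $h_i\chi_l$. Its last hypothesis is provided by the terms $(\kappa\chi_l)^2\bar R$. Choose $F_m=\{d\}$, and $\eps_m\le\eta$ with $\eps_m\|g_m\|_{C^m}\le2^{-m}\eta$. Then $\|w_m\|\le2\Gamma$ for $m\in\cM_0$, and $\|w_m\|\le\eps_m\Gamma$ otherwise. Hence, for every $k$,
\[
\sum_m\|g_m\|_{C^k}\|w_m\|\le C_k''\,\Gamma .
\]
So $\gamma=v+\sum g_mw_m$ is $C^\infty$ on the closed interval $[0,1]$, joins $u_0$ to $u_1$, and satisfies the second estimate. By point 3 of theorem \ref{main}, it takes its values in $\cZ$.

Let $w_*$ be the field attached to the amplitude $g_*=h_0\chi_0$. With absolute implicit constants, we have
\[
\partial_sv=\theta'\sin(2\theta)\,d+O(\eta\Gamma),\qquad g_*'=\theta'\cos(2\theta)+O(\eta),\qquad\sum_{m\ne*}|g_m'|\,\|w_m\|=O(\eta\Gamma).
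\]
Therefore $\partial_s\gamma=\theta'\big(\sin(2\theta)\,d+\cos(2\theta)\,w_*\big)+O(\eta\Gamma)$. Points 1 and 2 of theorem \ref{main} give
\[
\|\sin(2\theta)\,d+\cos(2\theta)\,w_*\|^2\le\|d\|^2+2\eta\delta .
\]
Since $\delta\le\Gamma^2$, we obtain $\|\partial_s\gamma\|\le(\frac\pi2+\frac\eps2)\|d\|+O(\sqrt\eta\,\Gamma)$. This proves the first estimate for $\eta$ small.
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
Take $\delta=\|u_1-u_0\|^2$, $\bar z=(u_0,\delta\Pi)$ and $\cE=C(I)$. Then $u_0,u_1\in\cZ(\bar z,\cE)$ and $W_{u_0}=\|u_1-u_0\|$. We apply proposition \ref{path} with $\min(\eps,1)/2$ in place of $\eps$.
\end{proof}

\subsection{Optimality}

For the constant, we construct a ball that contains no solution and has two almost antipodal solutions near its boundary. Its center is a sawtooth shear flow, accelerated as efficiently as a stress can do it.

\begin{proof}[Proof of theorem \ref{T2}, point 1]
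\textbf{Step 1: the shear flow.} Fix a small $\eps>0$. Let $G_0$ be the odd $2$-periodic function equal to $y(1-y)/2$ on $[0,1]$. It is $C^{1,1}$ with $|G_0''|=1$, and $(G_0')^2$ and $|G_0|$ both have mean value $\frac1{12}$. Let $G$ be a mollification of $G_0$, so that $|G''|\le1$. Let $a\in C_c^\infty(\Omega,[0,1])$ be close to the indicator function of a small ball. We can arrange that
\[
\mu_1:=\operatorname{mean}\big((G')^2\big)\int a^2\quad\text{and}\quad\mu_2:=\operatorname{mean}\big(|G|\big)\int a\qquad\text{satisfy}\qquad\mu_1\ge(1-\eps)^2\mu_2>0 .
\]
Below, $\lambda\to\infty$ and all estimates are uniform for $t\in K$. Set
\[
\Psi=\lambda^{-1}a(x)\,G(\lambda x_2),\qquad\phi=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)\in\cV .
\]
Then $\phi_1=aG'(\lambda x_2)+O(\lambda^{-1})$, $\phi_2=O(\lambda^{-1})$ and $\partial_2\phi_1=\lambda aG''(\lambda x_2)+O(1)$. The other first derivatives of $\phi$ are $O(1)$. Writing $D\phi$ for the symmetric part of $\nabla\phi$, we get
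\begin{equation}\label{shear}
\|\phi\|^2\to\mu_1,\qquad\sup|D\phi|\le\frac\lambda2+O(1),\qquad\|\phi\cdot\nabla\phi\|=O(1).
\end{equation}
Let $S$ be the tensor whose only non-zero entries are $S_{11}=S_{22}=|\Psi|$ and $S_{12}=S_{21}=-\Psi$. It is non-negative, $\tau(S)=(2\mu_2+o(1))/\lambda$, and
\[
\zeta:=\phi+\dv S-\nabla|\Psi|=(0,-2\partial_1\Psi,-\partial_3|\Psi|,\dots,-\partial_n|\Psi|)=O(\lambda^{-1}).
\]

\textbf{Step 2: two antipodal solutions.} Set
\[
\beta=\lambda^{-3/4},\qquad\rho^2=\beta\,\tau(S)\sim2\mu_2\lambda^{-7/4},\qquad\tilde v=\beta t\,\phi,\qquad r=\mathbb P\big(\beta t\,\zeta+\tfrac13\beta^2t^3\,\phi\cdot\nabla\phi\big),
\]
where $\mathbb P$ is the orthogonal projection onto $H$. The field $v=\tilde v-r$ satisfies \eqref{lin} with flux $\tilde v\otimes\tilde v+\beta S$, and $\|r\|=O(\lambda^{-3/2})=o(\rho)$. Lemma \ref{corr} gives a subsolution $(v,R)$ on $I$ with $\tau(R)=\rho^2+O(\lambda^{-9/4})$.

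We apply theorem \ref{main} with $P=\{-1,1\}$, $\delta=\lambda^{-2}$, the single amplitude $g(s)=s$ and the tensor $R+\delta\Pi$. We take $\sum\eps_m\sup|g_m|\le1$. Since $\sqrt\delta=o(\rho)$, we obtain $u_\pm\in\cS$ with
\begin{equation}\label{anti}
u_\pm=\tilde v\pm w+o(\rho)\quad\text{in }C(K,H),\qquad\|w\|=(1+o(1))\rho .
\end{equation}

\textbf{Step 3: a ball without solutions.} Let $\mathcal H=L^2(K,dt/|K|;H)$. Its norm is at most that of $C(K,H)$. Let $u\in\cS$, and assume that $y=u-\tilde v$ satisfies $\sup_K\|y\|\le10\rho$. We test \eqref{weak} with $\phi$. Since $y$ and $\phi$ are orthogonal to $\nabla|\phi|^2$,
\[
\beta\|\phi\|^2+\frac d{dt}\langle y,\phi\rangle=\int y\otimes y:D\phi\,dx+\beta t\,\langle y,\phi\cdot\nabla\phi\rangle .
\]
We average over $K$ and use \eqref{shear}. This gives $\beta(\mu_1+o(1))\le(\frac\lambda2+O(1))\|y\|_{\mathcal H}^2+O(\rho)$. As $\rho=o(\beta)$, we get $\|y\|_{\mathcal H}^2\ge(\mu_1/\mu_2+o(1))\rho^2$. Hence, for $\lambda$ large independently of $u$,
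\begin{equation}\label{hole}
\|u-\tilde v\|_{\mathcal H}\ge(1-2\eps)\rho .
\end{equation}

\textbf{Step 4: conclusion.} Consider a path in $\cS$ from $u_-$ to $u_+$, of length $L$ in $C(K,H)$. If $L\le\pi\rho$, the path stays within $10\rho$ of $\tilde v$, so \eqref{hole} holds along it. The projection of $\mathcal H$ onto the closed ball of center $\tilde v$ and radius $(1-2\eps)\rho$ is $1$-Lipschitz. It sends our path to a path on the sphere, and by \eqref{anti} the endpoints of the latter make an angle $\pi-o(1)$. In all cases, therefore, $L\ge(1-2\eps)(\pi-o(1))\rho$. On the other hand $\|u_+-u_-\|_{C(K,H)}=(2+o(1))\rho$. We conclude by taking $\eps$ small and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}, point 2]
Let $\gamma$ be a path in $\cS$ with $\gamma(0)=0$, analytic with values in $C(K,H)$. It extends to a bounded holomorphic map on an open rectangle $U\supset[0,1]$, with values in the complexified space. Near $0$, write $\gamma(s)=\sum_{k\ge1}s^ky_k$. Equation \eqref{weak} gives
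\[
\frac d{dt}\langle y_k,\phi\rangle=\sum_{i+j=k}\int y_i\otimes y_j:\nabla\phi\,dx .
\]
By induction, $y_k$ is an $H$-valued polynomial in $t$ of degree at most $k-1$.

Fix $\phi\in\cV$, and let $c_j(s)$ be the $j$-th Chebyshev coefficient of $t\mapsto\langle\gamma(s)(t),\phi\rangle$ on $K$. The $c_j$ are holomorphic and uniformly bounded on $U$, and $c_j$ vanishes at $0$ to order at least $j+1$. Let $\Phi$ be a conformal map from $U$ onto the unit disc with $\Phi(0)=0$. The Schwarz lemma gives $|c_j(1)|\le C|\Phi(1)|^{j+1}$. These coefficients decay geometrically, so $t\mapsto\langle\gamma(1)(t),\phi\rangle$ is analytic on $K$.

Now choose $\delta\ge0$ vanishing on the first half of $K$ but not on all of $K$. Theorem \ref{main}, applied to $(0,\delta\Pi)$ with $P$ a point, gives $u_1\in\cS$ with $\|u_1\|^2=\delta$. By analytic continuation, $u_1$ cannot be $\gamma(1)$.
\end{proof}

\section{Topology of the set of solutions}\label{S6}

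In this section $\cZ=\cZ(\bar z,\cE)$ is as in definition \ref{class}, with $J\ne\emptyset$. We prove:

\begin{Theo}\label{hilbert}
The set $\cZ$ is a retract of $X$ and is homeomorphic to $\ell^2$.
\end{Theo}

We use three results from general topology.
\begin{itemize}
\item Every open cover of a separable metric space has a countable open refinement that is star-finite, which means that each member meets only finitely many others \cite[Section 5.3]{En}.
\item A retract of a Fr\'echet space is an absolute retract for metrizable spaces \cite{Du}.
\item Toru\'nczyk's theorem \cite{To}: a separable, completely metrizable absolute retract $Z$ is homeomorphic to $\ell^2$ if it has the following approximation property. Let $Q=\bigsqcup_{k\ge1}Q_k$ be a disjoint union of compact metric spaces, $f:Q\to Z$ a continuous map and $\mathcal U$ an open cover of $Z$. Then there is a continuous $u:Q\to Z$ such that each pair $\{u(s),f(s)\}$ lies in a member of $\mathcal U$ and the family $(u(Q_k))_k$ is discrete. (It suffices to test cubes $Q_k$.)
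\end{itemize}
Let $(K_l)$ be an exhaustion of $I$ by compact intervals, and set $\cN(\varphi)=\sum_l2^{-l}\min(1,\sup_{K_l}|\varphi|)$. With the distance $\dist(y,y')=\cN(\|y-y'\|)$, the space $X$ is a separable Fr\'echet space.

\subsection{Interpolation between solutions}

\begin{Lem}\label{bary}
Let $P$ be locally compact, separable and metrizable. Let $(\alpha_i)$ be a countable, locally finite partition of unity in $C_c(P)$, and let $u_i\in\cZ$. Let $\kappa,\eta:P\to(0,1)$ be continuous, with $\eta\le\kappa^2/2$. There are maps $u:P\to\cZ$ and $w:P\to X$, with $u$ continuous, such that for all $s\in P$ and $y\in X$
\begin{gather}
\|u(s)-y\|\le2\max_{\alpha_i(s)>0}\|u_i-y\|+2\kappa(s)W_y,\label{near}\\
\|w(s)\|\le2\|u(s)\|,\qquad\|w(s)\|_1\le\eta(s)\delta,\qquad\langle u(s),w(s)\rangle\ge\tfrac12\kappa(s)^2\delta .\label{far}
\end{gather}
\end{Lem}

\begin{proof}
Consider the subsolutions $(v,R)=(1-\kappa^2)\sum_i\alpha_iu_i+\kappa^2\bar z$. By \eqref{conv}, and after writing $\kappa^2\bar R=\sum_i(\kappa\sqrt{\alpha_i})^2\bar R$, they satisfy the hypotheses of theorem \ref{main}. Let $F_m$ consist of $\bar v$ and of the $u_i$ with $\alpha_ig_m\not\equiv0$. Choose $\eps_m$ so that $\eps_m\sup|g_m|\le2^{-m}\min_{\supp g_m}\eta$.

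The resulting map $u$ takes its values in $\cZ$. It is continuous, because the sum over $\cM_0$ is locally finite and the remaining series converges uniformly in $s$. Set $w=u-v$. Point 2 of theorem \ref{main} gives $\|w\|_1\le\eta\delta$ and $|\langle v,w\rangle|\le\eta\delta$. Point 3 gives $\|u\|^2=\|v\|^2+\tau(R)$. Hence $\|v\|\le\|u\|$, and
\[
\langle u,w\rangle=\tau(R)-\langle v,w\rangle,\qquad\|w\|^2=\tau(R)-2\langle v,w\rangle .
\]
Since $\tau(R)\ge\kappa^2\delta$, we obtain \eqref{far}. Finally, by \eqref{var},
\[
\|u-y\|^2\le2\|v-y\|^2+2\tau(R)+2\kappa^2\delta\le2\max_{\alpha_i>0}\|u_i-y\|^2+2\kappa^2\|\bar v-y\|^2+4\kappa^2\tau(\bar R),
\]
which implies \eqref{near}.
\end{proof}

\subsection{Identification with the Hilbert space}

\begin{proof}[Proof of theorem \ref{hilbert}]
\textbf{Step 1: the retraction.} We follow Dugundji's extension procedure, with lemma \ref{bary} in place of convex combinations. Cover $X\setminus\cZ$ by the open balls of center $y\notin\cZ$ and radius $\dist(y,\cZ)/4$, and let $(U_i)$ be a countable star-finite open refinement. Its nerve $P$ is a countable, locally finite simplicial complex, so it is locally compact, separable and metrizable. Let $\alpha_i\in C_c(P)$ be the barycentric coordinates. A partition of unity defines a continuous map $\Lambda:X\setminus\cZ\to P$ such that $\alpha_i(\Lambda(y))>0$ only if $y\in U_i$.

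Pick $y_i\in U_i$, and $u_i\in\cZ$ with $\dist(y_i,u_i)\le2\dist(y_i,\cZ)$. For $y\in U_i$ we have $\dist(y,y_i)\le\dist(y,\cZ)$, hence
\[
\dist(y_i,\cZ)\le2\dist(y,\cZ),\qquad\dist(y,u_i)\le5\dist(y,\cZ).
\]
Apply lemma \ref{bary} with $\kappa=\sum_i\alpha_i\min(\frac12,\dist(y_i,\cZ))$ and $\eta=\kappa^2/2$. Define a map $X\to\cZ$ as $u\circ\Lambda$ outside $\cZ$ and as the identity on $\cZ$. Suppose that $y\notin\cZ$ tends to $y_*\in\cZ$. Then $\kappa(\Lambda(y))\to0$, and the $u_i$ with $y\in U_i$ tend to $y_*$ uniformly in $i$. By \eqref{near}, $u(\Lambda(y))\to y_*$. So the map is a continuous retraction, and $\cZ$ is an absolute retract.

\textbf{Step 2: the approximating map.} Let $f:Q\to\cZ$ and $\mathcal U$ be as in Toru\'nczyk's theorem. Choose a continuous $\eps:\cZ\to(0,\infty)$ such that each ball $B(y,\eps(y))$ of $\cZ$ lies in a member of $\mathcal U$. Choose also a continuous $\kappa_0:\cZ\to(0,\frac14]$ with $\cN(2\kappa_0(y)W_y)<\eps(y)/2$. This is possible because a small constant works locally, and such constants can be patched with a partition of unity.

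We apply lemma \ref{bary} on each $Q_k$, with $\kappa=\kappa_0\circ f$ and with a constant $\eta=\eta_k\le1/k$ to be chosen. We take a fine finite partition of unity, and for $u_i$ a value of $f$ on $\supp\alpha_i$. By uniform continuity, we can ensure that $D_s=\max_{\alpha_i(s)>0}\|u_i-f(s)\|$ satisfies
\[
\cN(2D_s)<\min\big(1/k,\ \eps(f(s))/2\big)\qquad(s\in Q_k).
\]
Then \eqref{near} gives $\dist(u(s),f(s))<\eps(f(s))$, whatever $\eta_k$ is.

\textbf{Step 3: discreteness.} Fix $t_0\in J$. We choose the $\eta_k$ inductively so that the compact sets $u(Q_k)$ are pairwise disjoint. Indeed, $C=\bigcup_{l<k}u(Q_l)$ is compact, and $\kappa$ has a positive lower bound on $Q_k$. If $s\in Q_k$ and $u(s)\in C$, then \eqref{far} at time $t_0$ contradicts lemma \ref{unif} as soon as $\eta_k$ is small enough.

It remains to show that the family $(u(Q_k))$ is locally finite. If it is not, there are $s_j\in Q_{k_j}$ with $k_j\to\infty$ and $u(s_j)\to y\in\cZ$. By \eqref{far} at time $t_0$ and lemma \ref{unif}, $\kappa(s_j)\to0$. Since $W_{f(s)}\le W_{u(s)}+\|u(s)-f(s)\|$, estimate \eqref{near} gives
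\[
(1-2\kappa(s_j))\,\|u(s_j)-f(s_j)\|\le2D_{s_j}+2\kappa(s_j)W_{u(s_j)} .
\]
The right-hand side tends to $0$ locally uniformly in $t$. So $f(s_j)\to y$, and $\kappa(s_j)\to\kappa_0(y)>0$, a contradiction.

A locally finite family of disjoint compact sets is discrete. As $\cZ$ is closed in $X$, Toru\'nczyk's theorem applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{T3}, points 1 and 2]
Point 1 is the case $\cE=C(I)$ of point 2. Let $\delta\in\cE$ be positive. The set under consideration is $\cZ((0,\delta\Pi),\cE)$, with $J=I$. We apply theorem \ref{hilbert} and proposition \ref{path}.
\end{proof}

\section{The Cauchy problem with an energy inequality}\label{S7}

From now on $\min I=0$. To prove theorem \ref{T4}, we look for a strict subsolution with datum $\uin$ and constant energy.

\subsection{Restarting a subsolution}

\begin{Lem}\label{hopf}
For $b\in H$ and $\eps>0$, there is a subsolution $z=(v,R)$ on $[0,\infty)$ with $\|v(0)-b\|\le\eps$ and $e(z)\le\|b\|^2+\eps$.
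\end{Lem}

\begin{proof}
Fix a continuous $\omega:\Omega\to(0,\infty)$ with $\int\omega=1$, and let $\nu>0$. There is a weakly continuous $y:[0,\infty)\to H$ with $y(0)=b$ such that, for $\phi\in\cV$ and $t\ge0$,
\begin{equation}\label{visc}
\frac d{dt}\langle y,\phi\rangle=\int(y\otimes y-\nu\omega Dy):\nabla\phi\,dx,\qquad\|y(t)\|^2+2\nu\int_0^t\!\!\int\omega\,Dy:Dy\le\|b\|^2 .
\end{equation}
This is Hopf's construction \cite{Ho} with a weighted viscosity, and we recall the argument. Take an orthonormal basis $(\phi_j)\subset\cV$ of $H$ such that each $\phi\in\cV$ is a $C^1$ limit of linear combinations of the $\phi_j$ supported in a fixed compact set. The Galerkin approximations satisfy the energy bound in \eqref{visc}, and their coefficients are equicontinuous in time. So a subsequence converges weakly in $H$, locally uniformly in $t$. On each ball $B\Subset\Omega$, Korn's inequality bounds them in $L^2_{\rm loc}([0,\infty),H^1(B))$. By Rellich's theorem, for every $\eta>0$ there are $C$ and $j_0$ such that
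\[
\|f\|_{L^2(B)}\le\eta\big(\|f\|_{H^1(B)}+\|f\|\big)+C\sum_{j\le j_0}|\langle f,\phi_j\rangle|\qquad(f\in H).
\]
The convergence is therefore strong in $L^2_{\rm loc}([0,\infty)\times\Omega)$, and \eqref{visc} follows.

Now take $\nu=h^2$ with $h>0$. Let $v(t)$, $M(t)$ and $E(t)$ be the averages over $[t,t+h]$ of $y$, $y\otimes y$ and $-\nu\omega Dy$. They are continuous in $t$ with values in $H$, $L^1$ and $L^1$ respectively. We have $M\ge v\otimes v$, $\tau(M)\le\|b\|^2$ and $\tr E=0$. The Cauchy--Schwarz inequality gives $\|E\|_1\le\sqrt{\nu/h}\,\|b\|=\sqrt h\,\|b\|$. Thus $(v,\,M-v\otimes v+E+|E|\Id)$ is a subsolution with energy at most $\|b\|^2+n\sqrt h\,\|b\|$.

Finally, \eqref{visc} gives $|\langle v(0)-b,\phi\rangle|\le C(\phi,b)\,h$ for $h\le1$. So $v(0)\rightharpoonup b$ as $h\to0$, and the convergence is strong because $\|v(0)\|\le\|b\|$.
\end{proof}

\begin{Lem}\label{restart}
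Let $z=(v,R)$ be a subsolution on $[0,t_2]$, and let $t_1\in[0,t_2)$ and $\eps>0$. There is a subsolution $z'$ on $[0,\infty)$, equal to $z$ on $[0,t_1]$, such that $e(z')\le\max e(z)+\eps$ everywhere and $e(z')\le\|v(t_1)\|^2+\eps$ on $[t_2,\infty)$.
\end{Lem}

\begin{proof}
Let $\eta>0$. Lemma \ref{hopf} gives a subsolution $z^\sharp$ on $[t_1,\infty)$ with $\|v^\sharp(t_1)-v(t_1)\|<\eta$ and $e(z^\sharp)\le\|v(t_1)\|^2+\eta$. Choose $t'\in(t_1,t_2)$ such that $\|v^\sharp-v\|\le\eta$ on $[t_1,t']$. Let $\theta$ be smooth and non-decreasing, equal to $0$ on $[0,t_1]$ and to $1$ on $[t',\infty)$. Denoting the fluxes of $z$ and $z^\sharp$ by $M$ and $M^\sharp$, we apply lemma \ref{corr} to
\[
(1-\theta)v+\theta v^\sharp,\qquad(1-\theta)M+\theta M^\sharp,\qquad r(t)=\int_0^t\dot\theta\,(v^\sharp-v).
\]
We have $r=0$ on $[0,t_1]$ and $\|r\|\le\eta$ everywhere. It is enough to take $\eta$ small.
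\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of theorem \ref{T4}]
Set $e_0=\|\uin\|^2$. Let $\cB(\eps)$ be the set of subsolutions on $I$ with $\|v(0)-\uin\|\le\eps$ and $e(z)\le e_0+\eps$. It is convex, it is non-empty by lemma \ref{hopf}, and it contains $\cS_{\rm a}(\uin)$. For $\phi\in\cV$, the functions $\langle v,\phi\rangle$ are Lipschitz in $t$, uniformly on $\cB(1)$.

We call $t\in I$ \emph{deficient} if there is $\mu>0$ such that every $\cB(\eps)$ contains an element with $\|v(t)\|^2\le e_0-\mu$. Let $J$ be the set of deficient times. Clearly $0\notin J$. If $t_1\in J$, with constant $\mu$, and if $t_2\in I$ is larger than $t_1$, then lemma \ref{restart} shows that
\begin{equation}\label{gap}
\text{every $\cB(\eps)$ contains some $z$ with $e(z)\le e_0-\mu+\eps$ on $I\cap[t_2,\infty)$.}
\end{equation}
In particular $t_2\in J$.

\textbf{Step 1: the non-deficient times.} Let $t\notin J$. The infimum of $\|v(t)\|^2$ over $\cB(\eps)$ tends to $e_0$ as $\eps\to0$. By convexity and the parallelogram law, the diameter of $\{v(t):z\in\cB(\eps)\}$ tends to $0$. So there is $u_*(t)\in H$, with $\|u_*(t)\|^2=e_0$, such that $v_k(t)\to u_*(t)$ and $\|R_k(t)\|_1\to0$ for every sequence $z_k\in\cB(1/k)$.

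By dominated convergence, $u_*$ satisfies \eqref{weak} on the interval $I\setminus J$. It is weakly continuous with constant norm, hence continuous. Every element of $\cS_{\rm a}(\uin)$ equals $u_*$ on $I\setminus J$. If $J=\emptyset$, we are in case (i).

\textbf{Step 2: $J$ has a least element $T$.} Then $T>0$. Take $z_k\in\cB(1/k)$ with $\|v_k(T)\|^2\le e_0-\mu$. By the uniform Lipschitz bound, $v_k(T)$ converges weakly to the weak limit of $u_*(t)$ as $t\uparrow T$. This limit therefore has squared norm at most $e_0-\mu$. So $u_*$ has no continuous extension to $T$, and we are in case (iii).

\textbf{Step 3: $J=I\cap(T,\infty)\ne\emptyset$.} We construct a subsolution on $I$ that equals $u_*$ on $[0,T]$ and has energy less than $e_0$ on $J$.

Choose $t_0>t_1>\dots$ in $J$, tending to $T$, and let $\mu_j\le e_0$ be a constant for the deficient time $t_j$. By \eqref{gap}, for $j,k\ge1$ there is $z_{k,j}\in\cB(1/k)$ with energy at most $e_0-\mu_j+1/k$ for $t\ge t_{j-1}$. The convex combination $z_k=\sum_j2^{-j}z_{k,j}$ belongs to $\cB(1/k)$ and satisfies
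\begin{equation}\label{zk}
e(z_k)(t)\le e_0-\mu(t)+\frac1k,\qquad\mu(t)=\sum_{j:\ t_{j-1}\le t}2^{-j}\mu_j .
\end{equation}
The function $\mu$ is non-decreasing, at most $e_0$, and positive on $J$. The $v_k$ are bounded in the Hilbert space $L^2(I,e^{-t}dt;H)$. By Mazur's lemma, we may replace each $z_k$ by a convex combination of the $z_{k'}$, $k'\ge k$, so that $v_k$ converges strongly in that space to some $\hat v$. This preserves \eqref{zk} and the condition $z_k\in\cB(1/k)$. No convergence of the fluxes $M_k$ will be needed.

Let $(\theta_l)_{l\ge1}$ be a smooth partition of unity on $J$ such that $\theta_l=0$ for $t\le t_{l+1}$ and, when $l\ge2$, also for $t\ge t_{l-1}$. Let $c>0$ be small. Choose $k_l\ge l$ so large that
\[
\frac1{k_l}\le\frac{\mu(t_{l+1})}2,\qquad\int_J|\dot\theta_l|\,\|v_{k_l}-\hat v\|\,dt\le2^{-l}c\,\mu(t_{l+1}).
\]
On $J$ we define
\[
\tilde v=\sum_l\theta_lv_{k_l},\qquad M=\sum_l\theta_lM_{k_l},\qquad r(t)=\int_T^t\sum_l\dot\theta_l\,(v_{k_l}-\hat v).
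\]
Since $\sum_l\dot\theta_l=0$, the field $\tilde v-r$ satisfies \eqref{lin} with flux $M$. Moreover $M\ge\tilde v\otimes\tilde v$. The monotonicity of $\mu$ gives $\tau(M)\le e_0-\mu/2$ and $\|r\|\le c\mu$. If $c$ is small in terms of $n$ and $e_0$, lemma \ref{corr} yields a subsolution $z=(v,R)$ on $J$ with $e(z)\le e_0-\mu/4$.

Let $t\downarrow T$. Then $r(t)\to0$. By the uniform Lipschitz bound and the convergence $v_{k_l}(T)\to u_*(T)$, we have $v(t)\rightharpoonup u_*(T)$. But $\|v(t)\|^2+\tau(R)(t)\le e_0=\|u_*(T)\|^2$. Hence $v(t)\to u_*(T)$ strongly and $R(t)\to0$ in $L^1$. So $z$, extended by $(u_*,0)$ on $[0,T]$, is a subsolution on $I$ with the announced properties.

Set $\delta=e_0-e(z)$, which is positive exactly on $J$. The subsolution $\bar z=(v,R+\delta\Pi)$ is $\delta$-strict and has constant energy $e_0$. By step 1, the three sets of the theorem are the sets $\cZ(\bar z,\cE)$, where $\cE$ consists of the continuous functions that are respectively constant, non-increasing, and at most $e_0$. Theorem \ref{hilbert} and proposition \ref{path} apply to them. Since $W_{u_0}\le3\sqrt{e_0}$ at all times, the bound on $\partial_s\gamma$ follows by taking the $\eps$ of proposition \ref{path} small enough (for $u_0=u_1$ we use the constant path). We are in case (ii).
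\end{proof}

\begin{proof}[Proof of theorem \ref{T3}, point 3]
By theorem \ref{T4}, there is a continuous solution with datum $\uin$ on a short interval $[0,t_2]$. Lemma \ref{restart} with $t_1=0$ gives a subsolution $(v,R)$ on $I$ with $v(0)=\uin$ and $R(0)=0$. Take $\delta(t)=t$ and $\bar z=(v,R+\delta\Pi)$. The set under consideration is $\cZ(\bar z,C(I))$, and we conclude by theorem \ref{hilbert} and proposition \ref{path}.
\end{proof}

\begin{proof}[Proof of corollary \ref{C5}]
Consider the weakly continuous solutions with datum $\uin$ and non-increasing energy, defined on intervals $[0,T)$ with $0<T\le\infty$. We order them by extension. There is at least one by theorem \ref{T4}, and Zorn's lemma gives a maximal one, $u$. Suppose that its time $T$ is finite. By \eqref{weak} and the energy bound, $u$ has a weak limit $b$ at $T$, and $\|b\|\le\inf_{t<T}\|u(t)\|$. Theorem \ref{T4} gives a local solution of constant energy issued from $b$. It extends $u$ beyond $T$, which contradicts maximality.
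\end{proof}

\section{Open questions and perspectives}\label{S8}

\begin{enumerate}
\item Concentration makes the interaction between a new block and the current velocity small in $L^1$. This is why our phases need not be transported by the flow, and can be independent of the parameter. For uniformly bounded solutions this mechanism is not available. We do not know whether the exponent $\frac12$ of \cite{A} can be improved in that class, nor whether H\"older continuous solutions form a connected set.

\item We control only the total energy. The local energy inequality requires $L^3$ integrability and is not treated here.

\item Does case (iii) of theorem \ref{T4} occur? It would require a solution, unique among admissible ones up to a time $T$, that loses compactness in $L^2$ exactly at $T$.

\item Theorem \ref{T2} shows that $\frac\pi2$ is the infimum of the possible constants in theorem \ref{T1}. We do not know whether one can take $\eps=0$, nor whether the retraction of theorem \ref{hilbert} can be made Lipschitz when $I$ is compact.
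\end{enumerate}

\end{document}
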